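\documentclass[a4paper, UKenglish, cleveref, autoref, thm-restate, numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{A Dichotomy Theorem for Homomorphism Problems with Automatic Targets}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Regular languages}
\keywords{automatic structures, finite duality, regular homomorphisms, promise problems}

\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\p}[1]{\mathcal{#1}}
\newcommand{\Hom}[1]{\mathrm{Hom}(\mathrm{Aut},#1)}
\newcommand{\HomReg}[1]{\mathrm{Hom}^{\mathsf{reg}}(\mathrm{Aut},#1)}
\newcommand{\HomLoc}[1]{\mathrm{Hom}^{\mathsf{loc}}(\mathrm{Aut},#1)}
\newcommand{\regto}{\xrightarrow{\mathsf{reg}}}
\newcommand{\dt}[1]{\textup{(\textsf{#1})}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Cuvelier and Morvan proved that the existence of a homomorphism, or of a regular homomorphism, from an automatic structure to a fixed \emph{finite} target is decidable exactly when the target has finite duality. We extend this dichotomy to \emph{all automatic} targets. Without finite duality, no algorithm can even tell the sources that have a regular homomorphism from those that contain a finite obstruction. The regular homomorphism problem is decidable exactly when the target is homomorphically equivalent to a finite structure with finite duality. This is also exactly when the problem is invariant under isomorphisms, which proves and extends a conjecture of Cuvelier and Morvan.

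We also classify all promise problems with finite templates. Our construction shows that regularly $2$-colourable automatic graphs are recursively inseparable from those of infinite chromatic number. Hence separability of automatic relations by recognizable relations is undecidable, which answers a question of Barceló, Figueira and Morvan.
\end{abstract}

\section{Introduction}

\subparagraph*{Homomorphism Problems on Automatic Structures.}
A constraint satisfaction problem asks whether a source structure maps homomorphically to a fixed target $\s B$. The simplest targets are those with \emph{finite duality}: finitely many forbidden patterns account for all negative finite instances. Cuvelier and Morvan \cite{CM} studied these problems for \emph{automatic} sources, whose domain and relations are given by finite automata. They considered both the problem $\Hom{\s B}$, which asks for any homomorphism, and the problem $\HomReg{\s B}$, which asks for one that is itself given by an automaton. For finite $\s B$, they proved that both problems are decidable, and equal, if $\s B$ has finite duality, and that both are undecidable otherwise. They conjectured that finite duality also characterizes when $\HomReg{\s B}$ depends only on the isomorphism type of the source.

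\subparagraph*{Infinite Targets and Promises.}
This result leaves out targets such as $(\mathbb Q,<)$, the graph of addition on $\mathbb N$, or the infinite clique, although they are automatic just like the sources. Its lower bounds rely on finite cores and on a characterization of finite duality \cite{LLT} that is specific to finite targets. Nor does it cover approximate questions, such as distinguishing bipartite graphs from graphs that are not $100$-colourable.

\subparagraph*{Contributions.}
Our main theorem allows any automatic target. Since compactness may then fail, a third problem appears: $\HomLoc{\s B}$ asks whether every finite substructure of the source maps to $\s B$. It equals $\Hom{\s B}$ when $\s B$ is finite or $\omega$-categorical.

\begin{restatable}[Dichotomy Theorem for Automatic Targets]{theorem}{mainthm}\label{thm:main}
Let $\p B$ be an automatic presentation of a finite or infinite $\sigma$-structure $\s B$.

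\smallskip\noindent\textbf{\upshape I.} The following are equivalent:
\begin{description}
\item[\dt{fin-dual}] $\s B$ has finite duality;
\item[\dt{loc-dec}] $\HomLoc{\s B}$ is decidable;
\item[\dt{sep}] some decidable set $\p S$ satisfies $\HomReg{\p B}\subseteq\p S\subseteq\HomLoc{\s B}$.
\end{description}
If they hold, $\HomLoc{\s B}$ is in \textup{NL}. If they fail, it is \textup{coRE}-complete, and $\Hom{\s B}$ is \textup{coRE}-hard.

\smallskip\noindent\textbf{\upshape II.} The following are equivalent:
\begin{description}
\item[\dt{finite}] $\s B$ is homomorphically equivalent to a finite structure with finite duality;
\item[\dt{reg-dec}] $\HomReg{\p B}$ is decidable;
\item[\dt{equal}] $\HomReg{\p B}=\Hom{\s B}$;
\item[\dt{invariant}] membership in $\HomReg{\p B}$ depends only on the isomorphism type of the presented structure.
\end{description}
If they hold, $\HomReg{\p B}$ is in \textup{NL}. If they fail, it is \textup{RE}-complete.
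\end{restatable}

For finite $\s B$ all seven conditions coincide. This recovers the dichotomy of \cite{CM}, strengthens it to recursive inseparability, and proves the conjecture of \cite[\S6]{CM}. For infinite targets the two parts differ: for the infinite clique, the homomorphism problem is in NL while the regular one is RE-complete. Our second theorem handles promise problems.

\begin{theorem}[Promise Dichotomy]\label{thm:promise}
Let $\s A\to\s B$ be finite $\sigma$-structures. The following are equivalent:
\begin{enumerate}
\item $\s A\to\s C\to\s B$ for some finite $\s C$ with finite duality;
\item $\Hom{\s A}\subseteq\HomReg{\s B}$;
\item some decidable set $\p S$ satisfies $\HomReg{\s A}\subseteq\p S\subseteq\Hom{\s B}$.
\end{enumerate}
\end{theorem}

The reduction behind \cref{thm:promise} does not depend on $\s B$, so it also applies when the number of colours is unbounded. Recall that a relation on words is \emph{recognizable} if it is a finite union of products of regular languages.

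\begin{corollary}\label{cor:colour}
No algorithm accepts all automatic graphs that have a regular $2$-colouring and rejects all those of infinite chromatic number. Moreover, the following problems are \textup{RE}-complete:
\begin{itemize}
\item whether an automatic graph has a regular colouring with finitely many colours;
\item whether, given binary automatic relations $R$ and $R'$, some recognizable relation contains $R$ and is disjoint from $R'$.
\end{itemize}
\end{corollary}

In \cref{sec:discussion} we show that Part~I fails for $\omega$-categorical targets that are not automatic. One case remains unclassified: the problem $\Hom{\s B}$ when $\s B$ has finite duality but $\Hom{\s B}\neq\HomLoc{\s B}$. We show that it can be undecidable.

\subparagraph*{Organization.}
\Cref{sec:prelim} lists the known results that we use, and \cref{sec:theorem} outlines the proof. The upper bounds are in \cref{sec:dec} and the lower bounds in \cref{sec:undec}. Their main ingredient is \cref{thm:split}, a criterion for finite duality that holds for arbitrary targets. \Cref{sec:invariance} deals with invariance under isomorphisms.

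\subparagraph*{Related work: Regular Colourings.}
Köcher \cite{Kocher} proved that $2$-colourability of automatic graphs is undecidable. Barceló, Figueira and Morvan \cite{BFM} proved the same for regular $k$-colourability, for each fixed $k\geq2$. They also showed that the two problems listed in \cref{cor:colour} reduce to each other, and left their decidability open; see also \cite[Open Problem~VII.1.10]{Morvan}.

\subparagraph*{Related work: Finite Duality.}
Larose and Tesson \cite{LT} reduced unreachability to the problem of any finite target without finite duality, and \cite{CM} transferred this reduction to automatic sources. Our construction in \cref{sec:hom} is a modification of theirs. For finite sources, Dorochko and Wrona \cite{DW} extended the Larose--Tesson theorem to first-order expansions of finitely bounded homogeneous model-complete cores. The strategy of obtaining finitely many obstructions by bounding their tree-depth is the one of Rossman \cite{Rossman}, who starts from first-order definability. Mottet \cite{Mottet} showed that the first condition of \cref{thm:promise} characterizes the promise problems solvable in first-order logic on finite sources.

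\section{Preliminaries}\label{sec:prelim}

\subsection{Relational Structures}

We fix a finite relational signature $\sigma$ without constants, whose arities are between $1$ and $\rho$. Targets are non-empty. We write $\s X\to\s B$ if there is a homomorphism from $\s X$ to $\s B$, and $[0,n]$ for $\{0,\dots,n\}$. A \emph{hyperedge} is a predicate together with a tuple in its interpretation. A finite structure is a \emph{core} if all its endomorphisms are automorphisms; every finite structure is homomorphically equivalent to a core.

A \emph{graph} is a set with a symmetric binary relation $\sim$. We write $x\approx y$ if $x\sim y$ or $x=y$. A \emph{walk} of length $k$ is a sequence $x_0\approx\dots\approx x_k$, and a \emph{path} is a walk without repetitions. Given a map $g$ on the vertices of a graph $\Gamma$, the \emph{image graph} $g(\Gamma)$ has the values of $g$ as vertices, and an edge between $g(x)$ and $g(y)$ whenever $x\sim y$ and $g(x)\ne g(y)$. The clique on $\{0,\dots,k-1\}$ is $\s K_k$.

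The \emph{Gaifman graph} of a structure joins distinct elements that share a hyperedge. Connectivity, distances, balls and tree-depth refer to this graph. The \emph{tree-depth} of a finite graph is $0$ if it is empty, the maximum over its components if it is disconnected, and otherwise one plus the least tree-depth obtained by deleting a vertex. The \emph{incidence multigraph} joins an element to a hyperedge once for each occurrence of the former in the latter. A \emph{$\sigma$-tree} is a finite structure whose incidence multigraph is a tree, and the \emph{girth} of a $\sigma$-structure is half the length of a shortest cycle in that multigraph. For graphs, girth has its usual meaning.

\subsection{Automatic Relations and Structures}

A tuple of words is encoded by its convolution, in which the words are padded on the right and read in parallel. Its length is that of its longest component. A relation is \emph{automatic} if the set of its encodings is regular. An \emph{automatic presentation} $\p X$ of a structure $\s X$ consists of a regular domain and automatic relations. We write $\s X_{\le\ell}$ for the finite substructure induced by the words of length at most $\ell$. Relations that are first-order definable from automatic ones are effectively automatic, and first-order model checking is decidable \cite{BG}. In particular, one can decide whether a finite structure maps to an automatic one.

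A function between regular languages is \emph{regular} if its graph is automatic. When the codomain is finite, this means that all fibres are regular. Regular functions are computable and closed under composition. By pumping, every regular function $f$ has a \emph{delay}: a constant $c\geq1$ such that $|f(u)|\le|u|+c$ for all $u$. As in \cite[Appendix~B]{CM}, we write $\p X\regto\p B$ if some homomorphism from $\s X$ to $\s B$ is a regular function. The presentation of the target does not matter when it is finite.

\subsection{Obstructions and Finite Duality}

An \emph{obstruction} of a possibly infinite structure $\s B$ is a finite structure that does not map to $\s B$. A \emph{dual} of $\s B$ is a set of obstructions such that every obstruction receives a homomorphism from one of them. We say that $\s B$ has \emph{finite duality} if it has a finite dual. We use the following results.

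\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
\item\label{k:td} \textup{\cite{NOM,Rossman}} For each $k$, the finite $\sigma$-structures of tree-depth at most $k$ fall into finitely many classes of homomorphic equivalence.
\item\label{k:nt} \textup{\cite{NT}} Every finite set of $\sigma$-trees is a dual of some finite structure.
\item\label{k:sparse} \textup{\cite{FV}} If $\s C$ and $\s B$ are finite and $\s C\not\to\s B$, then there are finite structures $\s X$ of arbitrarily large girth with $\s X\to\s C$ and $\s X\not\to\s B$.
\item\label{k:erdos} \textup{\cite{Erdos}} For each $k$, there are non-empty finite loopless graphs $\s W$ of arbitrarily large girth whose independent sets have at most $|W|/k$ vertices.
\item\label{k:compact} \textup{(Compactness, see \cite{Bodirsky}.)} If $\s B$ is finite or $\omega$-categorical, then a countable structure maps to $\s B$ as soon as all its finite substructures do.
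\item\label{k:cm} \textup{\cite{CM}} If $\s D$ is finite and has finite duality, then $\Hom{\s D}=\HomReg{\s D}$, and this problem is in \textup{NL}.
\end{enumerate}
\end{proposition}

\section{The Dichotomy Theorem}\label{sec:theorem}

\subsection{Three Homomorphism Problems}

Our problems are the following sets of automatic presentations $\p X$:
\begin{align*}
\HomReg{\p B}&=\{\p X\mid \p X\regto\p B\},\\
\Hom{\s B}&=\{\p X\mid \s X\to\s B\},\\
\HomLoc{\s B}&=\{\p X\mid \text{no obstruction of $\s B$ maps to $\s X$}\}.
\end{align*}
Each is included in the next.

\subsection{Overview of the Dichotomy Theorem}

\mainthm*

Three implications need work. For $\dt{sep}\Rightarrow\dt{fin-dual}$, we show that a target without finite duality has obstructions that are destroyed by cutting an arbitrarily long chain of layers. We then lay this chain along the run of a Turing machine (\cref{sec:split,sec:hom}).

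For $\dt{reg-dec}\Rightarrow\dt{finite}$, we reduce to the case of a loopless graph with arbitrarily large cliques. Decidability then provides two regular homomorphisms, and by iterating them we would fit too many colours into short words (\cref{sec:reg}). One of them comes from the construction for promise problems (\cref{sec:promise}).

For $\dt{invariant}\Rightarrow\dt{finite}$, we compress the presentation of the target, which yields a computable homomorphism to one of its finite substructures (\cref{sec:invariance}).

\section{Decidability of the Homomorphism Problems}\label{sec:dec}

\begin{proposition}\label{prop:upper}
For every automatic presentation $\p B$, the problem $\HomLoc{\s B}$ is \textup{coRE} and $\HomReg{\p B}$ is \textup{RE}.
\end{proposition}
\begin{proof}
For the first, search for a finite structure that maps to the source but not to $\s B$. For the second, search for an automaton recognizing the graph of a homomorphism. Both tests are first-order.
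\end{proof}

\begin{proposition}\label{prop:easy}
In \cref{thm:main}, we have $\dt{fin-dual}\Rightarrow\dt{loc-dec}\Rightarrow\dt{sep}$, and \dt{finite} implies \dt{reg-dec} and \dt{equal}, which implies \dt{invariant}. The two \textup{NL} bounds hold. In \cref{thm:promise}, we have $(1)\Rightarrow(2)\Rightarrow(3)$.
\end{proposition}
\begin{proof}
If $\s B$ has a finite dual, the complement of $\HomLoc{\s B}$ is defined by a fixed existential positive sentence. As in \cite[\S4.1]{CM}, evaluating it amounts to non-emptiness tests for products of boundedly many automata. This is in $\mathrm{NL}=\mathrm{coNL}$. For \dt{sep}, take $\p S=\HomLoc{\s B}$.

Suppose that $\s B$ is equivalent to a finite $\s D$ with finite duality. If $\s X\to\s B$, then $\p X\regto\s D$ by \cref{prop:known}(\ref{k:cm}), and $\s D\regto\p B$ since $\s D$ is finite. So $\HomReg{\p B}=\Hom{\s B}=\Hom{\s D}$, which is in NL. Clearly \dt{equal} implies \dt{invariant}.

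In \cref{thm:promise}, $(1)\Rightarrow(2)$ follows from \cref{prop:known}(\ref{k:cm}) applied to $\s C$. Under (2), run in parallel the semi-algorithms for $\s X\not\to\s A$ and for $\p X\regto\s B$. At least one of them stops. Rejecting if the former stops first, and accepting otherwise, decides a set $\p S$ as in (3).
\end{proof}

\section{Undecidability of the Homomorphism Problems}\label{sec:undec}

\subsection{Preliminaries: Pointed Graphs}

A \emph{pointed graph} $\p G$ is an automatic presentation of a graph with two distinct vertices $s$ and $t$. It is \emph{joined} if there is a walk from $s$ to $t$. Otherwise it has a \emph{cut}, that is, a union of components that contains $s$ but not $t$. The following lemma combines standard arguments; recording the history to make a machine reversible goes back to Lecerf and Bennett \cite{Bennett}.

\begin{lemma}\label{lem:hard}
Let $\Phi$ be a computable map from pointed graphs to presentations, and let $\p S$ be a set of presentations. Assume that $\Phi(\p G)\in\p S$ whenever $\p G$ has a regular cut, and that $\Phi(\p G)\notin\p S$ whenever $\p G$ is joined. Then $\p S$ is undecidable, and it is \textup{RE}-complete if it is \textup{RE}. If moreover $\Phi(\p G)\in\p S$ whenever $\p G$ has a cut, then $\p S$ is \textup{coRE}-hard.
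\end{lemma}
\begin{proof}
Let $M$ be a deterministic Turing machine, run on the empty input. The vertices of $\p G_M$ are $t$ and the pairs $(c,w)$ of a configuration and a word of transitions. Join $(c,w)$ to $(c',w\delta)$ if the transition $\delta$ leads from $c$ to $c'$, and to $t$ if $c$ is accepting. Let $s$ be the initial configuration paired with the empty word. Every pair has at most one successor and at most one predecessor, and $s$ has no predecessor. So, once $t$ is removed, the component of $s$ is the run of $M$. Hence $\p G_M$ is joined iff $M$ accepts, and it has a finite cut if $M$ rejects. This proves the last assertion.

The set $S'=\{M\mid\Phi(\p G_M)\in\p S\}$ contains all rejecting machines and no accepting one. If it were decidable, the recursion theorem would give a machine that accepts if it belongs to $S'$ and rejects otherwise, which is absurd.

Now let $\p S$ and $P$ be RE. Given $x$, the recursion theorem effectively gives a machine $M_x$ that enumerates $S'$ and $P$ in parallel, accepts if it first finds $M_x\in S'$, and rejects if it first finds $x\in P$. It never accepts, as $S'$ contains no accepting machine. If $x\in P$, it therefore rejects, and $M_x\in S'$. If $x\notin P$, it runs forever, and $M_x\notin S'$. So $P$ reduces to $\p S$.
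\end{proof}

\subsection{Splittings and Finite Duality}\label{sec:split}

Let $c_1,\dots,c_r$ be vertices of a pointed graph. A vector $\eps\in\{0,1\}^r$ is \emph{admissible} for $(c_1,\dots,c_r)$ if, for all $i$ and $j$,
\[
c_i=s\Rightarrow\eps_i=0,\qquad c_i=t\Rightarrow\eps_i=1,\qquad c_i\approx c_j\Rightarrow\eps_i=\eps_j .
\]
For $n\geq1$, let $\p P_n$ be the undirected path on $[0,n]$, with $s=0$ and $t=n$.

\begin{definition}
Let $\s X$ be finite and $\lambda\colon X\to[0,n]$ be any map. The \emph{splitting} $\s X^\lambda$ has the elements $(x,0)$ for $\lambda(x)\neq n$, and $(x,1)$ for $\lambda(x)\ne0$. A tuple $((x_i,\eps_i))_{i\le r}$ is in $R(\s X^\lambda)$ if $(x_i)_{i\le r}\in R(\s X)$ and $\eps$ is admissible for $(\lambda(x_i))_{i\le r}$ in $\p P_n$.
\end{definition}

Thus $\lambda$ sorts the elements into layers, and the inner layers are doubled. A hyperedge may mix the two copies only between layers that are neither equal nor consecutive. The first projection is a homomorphism $\s X^\lambda\to\s X$.

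\begin{theorem}\label{thm:split}
Let $\s B$ be an arbitrary $\sigma$-structure and $n\ge1$. Assume that $\s X^\lambda$ is an obstruction of $\s B$ for every obstruction $\s X$ and every $\lambda\colon X\to[0,n]$. Then the obstructions of tree-depth at most $n^2$ form a dual of $\s B$. In particular, $\s B$ has finite duality.
\end{theorem}

\begin{proof}
We split an obstruction in all possible ways, infinitely often, and then take a finite quotient of the limit.

\begin{claim}\label{cl:split}
For every obstruction $\s X$, there are an obstruction $\s X'$ and a homomorphism $p\colon\s X'\to\s X$ with the following property. For every walk $y_0,\dots,y_k$ in $\s X'$, the vertices $p(y_0)$ and $p(y_k)$ are at distance less than $n$ in the graph formed by the vertices and edges of the walk $p(y_0),\dots,p(y_k)$.
\end{claim}
\begin{claimproof}
Let $\lambda_1,\dots,\lambda_m$ list all maps $X\to[0,n]$. Put $\s X^{(0)}=\s X$, and let $\s X^{(j)}$ be the splitting of $\s X^{(j-1)}$ along the composition of its projection to $\s X$ with $\lambda_j$. Let $\s X'=\s X^{(m)}$, which is an obstruction, and let $p$ be its projection to $\s X$.

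Take a walk $y_0,\dots,y_k$, and let $H$ be the graph formed by its image. Choose $j$ such that $\lambda_j(x)=\min(n,\operatorname{dist}_H(p(y_0),x))$ for all vertices $x$ of $H$, and project the walk to $\s X^{(j)}$. Consecutive vertices lie in equal or consecutive layers, so they carry the same bit $\eps$. The first one is in layer $0$, so this bit is $0$. Hence the last one is not in layer $n$.
\end{claimproof}

Fix an obstruction $\s X_0$. Iterating \cref{cl:split} gives obstructions $\s X_0\leftarrow\s X_1\leftarrow\cdots$. Let $\Omega$ be their inverse limit, with projections $\pi_i\colon\Omega\to X_i$. Its elements are the coherent sequences, and a tuple is in a relation if all its projections are. With the product topology, $\Omega$ is compact and its relations are closed. So the relation $\approx$ of its Gaifman graph $\Gamma$ is closed too. We write $\Gamma[Y]$ for the subgraph induced by $Y$. By compactness, a continuous map from a closed subset of $\Omega$ to a finite set factors through some $\pi_i$.

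\begin{claim}\label{cl:paths}
Every path of $\Gamma$ has at most $n$ vertices.
\end{claim}
\begin{claimproof}
Given a path with $n+1$ vertices, choose $i$ such that $\pi_i$ is injective on it. Its projection to $\s X_{i+1}$ is a walk whose image in $\s X_i$ is a path of length $n$. This contradicts \cref{cl:split}.
\end{claimproof}

\begin{claim}\label{cl:components}
Let $Y\subseteq\Omega$ be closed. Every component $K$ of $\Gamma[Y]$ is the intersection of a decreasing sequence of sets $N_i$ that are clopen in $Y$ and are unions of components of $\Gamma[Y]$. In particular, $K$ is closed.
\end{claim}
\begin{claimproof}
Fix $x\in K$. Let $N_i$ be the set of $y\in Y$ such that $\pi_i(y)$ is connected to $\pi_i(x)$ in the finite graph $\pi_i(\Gamma[Y])$. These sets decrease, contain $K$, are clopen in $Y$, and are unions of components.

Let $y\in\bigcap_iN_i$. Applying \cref{cl:split} to a walk in $\pi_{i+1}(\Gamma[Y])$, we get a walk of length exactly $n$ from $\pi_i(x)$ to $\pi_i(y)$ in $\pi_i(\Gamma[Y])$; recall that walks may repeat a vertex. By Kőnig's lemma, we can choose these walks so that each projects onto the previous one. They define points $x=z_0,z_1,\dots,z_n=y$ of $\Omega$. Each pair $(z_j,z_{j+1})$ is a limit of pairs in the closed set $\{(u,v)\in Y^2\mid u\approx v\}$, so it belongs to that set. Hence $y\in K$.
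\end{claimproof}

Call a map $g$ from a closed set $Y$ to a finite set \emph{$d$-good} if it is continuous, $\pi_0$ is constant on its fibres, and $g(\Gamma[Y])$ has tree-depth at most $d^2$.

\begin{claim}\label{cl:good}
If $Y$ is closed and every path of $\Gamma[Y]$ has at most $d$ vertices, then $Y$ has a $d$-good map.
\end{claim}
\begin{claimproof}
We use induction on $d$. If $d=0$, then $Y$ is empty. Let $d\ge1$.

\emph{One component.} Let $K$ be a component of $\Gamma[Y]$, let $P$ be a longest path in $K$, and let $U=\pi_0^{-1}(\pi_0(P))$. The set $U$ is clopen, so $K\setminus U$ is closed. Any two longest paths of a connected graph meet, so the paths of $\Gamma[K\setminus U]$ have at most $d-1$ vertices. Take a $(d-1)$-good map on $K\setminus U$, and extend it to $K\cap U$ by $\pi_0$, using fresh values. This adds at most $d$ vertices to the image graph. As $(d-1)^2+d\le d^2$, we obtain a $d$-good map on $K$. Write it as $\gamma\circ\pi_i$, with $\gamma$ defined on $\pi_i(K)$.

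\emph{A neighbourhood.} Take the sets $N_j$ of \cref{cl:components}. The compact sets $\{(u,v)\in N_j^2\mid u\approx v\}$ decrease to $\{(u,v)\in K^2\mid u\approx v\}$. Their images in the finite set $X_i^2$ are therefore eventually equal to the image of their intersection. So $\pi_i(\Gamma[N_j])=\pi_i(\Gamma[K])$ for large $j$, and then $\gamma\circ\pi_i$ is a $d$-good map on $N_j$.

\emph{Gluing.} We have covered $Y$ by clopen unions of components that have $d$-good maps. Finitely many of them suffice, and by taking differences we can make them disjoint. There are no edges between the resulting parts. Combine their maps, using disjoint ranges. The image graph is a disjoint union of graphs of tree-depth at most $d^2$.
\end{claimproof}

By \cref{cl:paths,cl:good}, $\Omega$ has an $n$-good map $g=\gamma\circ\pi_i$. Let $\s Z$ consist of the images under $g$ of the elements and hyperedges of $\Omega$. Its Gaifman graph is $g(\Gamma)$, so it has tree-depth at most $n^2$. Since $\pi_0$ factors through $g$, we have $\s Z\to\s X_0$.

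By Kőnig's lemma, an element or hyperedge of $\s X_i$ that lifts to every $\s X_j$, for $j\geq i$, also lifts to $\Omega$. So for large $j$, the image of $\s X_j$ in $\s X_i$ is that of $\Omega$, and $\gamma$ yields $\s X_j\to\s Z$. Hence $\s Z$ is an obstruction. This proves the first assertion, and the second follows by \cref{prop:known}(\ref{k:td}).
\end{proof}

\subsection{Undecidability of \texorpdfstring{$\Hom{\s B}$}{Hom(Aut,B)}}\label{sec:hom}

Given a pointed graph $\p G$, let $J(\p G,\p B)$ have domain $G\times B\times B$. A tuple $((c_i,b_i^0,b_i^1))_{i\le r}$ is in its relation $R$ if
\[
(b_1^{\eps_1},\dots,b_r^{\eps_r})\in R(\s B)\quad\text{for every $\eps$ admissible for $(c_1,\dots,c_r)$.}
\]
This definition is first-order, so $J(\p G,\p B)$ is an automatic presentation computable from $\p G$. We use the same notation for the structure that it presents.

\begin{lemma}\label{lem:J}\leavevmode
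\begin{enumerate}
\item If $\p G$ has a cut, then $J(\p G,\p B)\to\s B$. If it has a regular cut, then $J(\p G,\p B)\regto\p B$.
\item Let $s=p_0,\dots,p_n=t$ be a walk in $\p G$, let $\lambda\colon X\to[0,n]$, and let $h\colon\s X^\lambda\to\s B$ be a homomorphism. Extend $h$ to $X\times\{0,1\}$ by setting $h(x,\eps)=h(x,1-\eps)$ where it is undefined. Then $x\mapsto(p_{\lambda(x)},h(x,0),h(x,1))$ is a homomorphism from $\s X$ to $J(\p G,\p B)$.
\item If $\p G$ is joined and $\s B$ does not have finite duality, then some obstruction of $\s B$ maps to $J(\p G,\p B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a cut $K$, send $(c,b^0,b^1)$ to $b^0$ if $c\in K$, and to $b^1$ otherwise. On every tuple, these choices form an admissible vector. So the map is a homomorphism, and it is regular if $K$ is.

(2) Let $(x_i)_i\in R(\s X)$, and let $\eps$ be admissible for $(p_{\lambda(x_i)})_i$. Then $\eps$ is admissible for $(\lambda(x_i))_i$ in $\p P_n$. So $((x_i,\eps_i))_i\in R(\s X^\lambda)$, and $(h(x_i,\eps_i))_i\in R(\s B)$, as required.

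(3) Let $n$ be the length of a walk from $s$ to $t$. By \cref{thm:split}, there are an obstruction $\s X$ and a map $\lambda\colon X\to[0,n]$ with $\s X^\lambda\to\s B$. Apply (2).
\end{proof}

\begin{proof}[Proof of \cref{thm:main}, Part I]
Assume that $\s B$ does not have finite duality. By \cref{lem:J}, \cref{lem:hard} applies to $\Phi=J(-,\p B)$ and to every $\p S$ between $\HomReg{\p B}$ and $\HomLoc{\s B}$. So \dt{sep} fails, and both $\Hom{\s B}$ and $\HomLoc{\s B}$ are coRE-hard. \Cref{prop:upper,prop:easy} give the rest.
\end{proof}

\subsection{Undecidability of Promise Problems}\label{sec:promise}

Let $\s A$ be finite. A finite structure is \emph{$n$-locally $\s A$-colourable} if each of its balls of radius $n$ induces a substructure that maps to $\s A$. To receive all such structures, we store unboundedly many vertices of $\p G$ in a single word, one for each ball. The construction is in the spirit of iterated generalized Mycielski graphs, with $\p G$ in place of a path.

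A \emph{block} is a word $c\,\diamond^k a$, where $c$ is a vertex of $\p G$, $\diamond$ is a fresh letter, $k\geq0$, and $a\in A$ is seen as a fresh letter. The elements of $L(\p G,\s A)$ are the concatenations of blocks in which at least one block has the vertex $s$. An $r$-tuple of such words is in the relation $R$ if the letters of $A$ are at the same positions in all of them, and each $r$-tuple of aligned blocks $(c_i\diamond^{k_i}a_i)_{i\le r}$ satisfies:
\begin{itemize}
\item $c_i\approx c_j$ for all $i,j$; and
\item $(a_1,\dots,a_r)\in R(\s A)$, or $c_i=t$ for some $i$.
\end{itemize}
An automaton checks these conditions one block after the other. So $L(\p G,\s A)$ is an automatic presentation computable from $\p G$.

\begin{lemma}\label{lem:L}\leavevmode
\begin{enumerate}
\item If $\p G$ has a regular cut, then $L(\p G,\s A)\regto\s A$.
\item If $\p G$ has a walk of length $n$ from $s$ to $t$, then every $n$-locally $\s A$-colourable structure maps to $L(\p G,\s A)$.
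\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $K$ be a regular cut. Send a word to the last letter of its first block with vertex in $K$. This block exists since $s\in K$, and the map is regular. In a hyperedge, the vertices of aligned blocks lie in the same component, so the same block is selected in every word. None of the selected vertices is $t$, so the selected letters form a hyperedge of $\s A$.

(2) Let $p_0,\dots,p_n$ be the walk, and let $\s X$ be $n$-locally $\s A$-colourable. For each $v\in X$, choose a map $h_v\colon X\to A$ that is a homomorphism on the ball of radius $n$ around $v$. Send $x$ to the word that has, for each $v\in X$ in a fixed order, a block with vertex $p_{\min(n,\operatorname{dist}(v,x))}$ and letter $h_v(x)$. Pad all blocks to a common length. The block of $v=x$ has the vertex $s$.

Consider a hyperedge of $\s X$ and some $v$. The truncated distances from $v$ to its entries differ by at most one, which gives the first condition. If none of them is $n$, the hyperedge lies in the ball around $v$, so $h_v$ preserves it. This gives the second condition.
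\end{proof}

The next proof combines trees and large girth in the manner of \cite{LLT,Mottet}.

\begin{proof}[Proof of \cref{thm:promise}]
It remains to prove $(3)\Rightarrow(1)$. As $\p S$ is decidable, \cref{lem:hard} and \cref{lem:L}(1) give a joined $\p G$ with $L(\p G,\s A)\in\p S$. By \cref{lem:L}(2), there is then an $n$ such that every $n$-locally $\s A$-colourable structure maps to $\s B$.

Let $\p T$ be the set of $\sigma$-trees of radius at most $n$ that do not map to $\s A$. They have tree-depth at most $1+n\rho$. By \cref{prop:known}(\ref{k:td},\ref{k:nt}), $\p T$ is therefore a dual of a finite structure $\s C$ with finite duality. No member of $\p T$ maps to $\s A$, so $\s A\to\s C$.

Suppose that $\s C\not\to\s B$. By \cref{prop:known}(\ref{k:sparse}), there is a finite $\s X$ with $\s X\to\s C$ and $\s X\not\to\s B$, whose girth is so large that every ball of radius $n$ induces a $\sigma$-tree of radius at most $n$. These trees map to $\s C$, so they are not in $\p T$, and so they map to $\s A$. By the choice of $n$ we get $\s X\to\s B$, a contradiction.
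\end{proof}

\begin{proof}[Proof of \cref{cor:colour}]
If $\p G$ has a regular cut, the graph $L(\p G,\s K_2)$ has a regular $2$-colouring. If $\p G$ is joined, it receives a homomorphism from every finite graph of large enough girth. It then has infinite chromatic number, by \cref{prop:known}(\ref{k:erdos}). So \cref{lem:hard} gives the inseparability, and the RE-completeness of the first problem. The second problem is clearly RE. As observed in \cite{BFM}, a graph has a finite regular colouring iff some recognizable relation contains its edges and avoids the identity. So the first problem reduces to the second.
\end{proof}

\subsection{Undecidability of \texorpdfstring{$\HomReg{\p B}$}{Homreg(Aut,B)}}\label{sec:reg}

We start with graphs. The \emph{disjunctive product} $\s Z\vee\s W$ has vertex set $Z\times W$, and $(z,w)\sim(z',w')$ if $z\sim z'$ or $w\sim w'$. It is associative and commutative. We write $\s W^{\vee j}$ for the $j$-th power, so that $\s K_2^{\vee j}\cong\s K_{2^j}$.

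\begin{lemma}\label{lem:cliques}
Let $\p H$ be a presentation of a loopless graph with arbitrarily large cliques. Then the set $\p S$ of presentations of graphs that have a regular homomorphism to $\p H$ is \textup{RE}-complete.
\end{lemma}
\begin{proof}
Given a pointed graph $\p G$, let $Q(\p G)$ be the automatic graph on $L(\p G,\s K_2)\times H\times H$ in which $(w,a^0,a^1)$ and $(w',b^0,b^1)$ are adjacent if
\[
\bigl(w\sim w',\ a^0\sim b^1\text{ and }a^1\sim b^0\bigr)\quad\text{or}\quad\bigl(a^i\sim b^j\text{ for all }i,j\in\{0,1\}\bigr).
\]
If $\p G$ has a regular cut, \cref{lem:L} gives a regular $2$-colouring $\kappa$ of $L(\p G,\s K_2)$. Then $(w,a^0,a^1)\mapsto a^{\kappa(w)}$ shows that $Q(\p G)\in\p S$. We also have $J(\p G,\p H)\in\p S$, by \cref{lem:J}.

The set $\p S$ is RE. Suppose that it is not RE-complete. By \cref{lem:hard}, there are joined graphs $\p G_1$ and $\p G_2$ with $J(\p G_1,\p H)\regto\p H$ and $Q(\p G_2)\regto\p H$. Let $c$ be a delay of both homomorphisms.

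\begin{claim}\label{cl:exp}
There is an integer $\alpha\geq1$ such that $\s K_{2^j}\to\s H_{\le\alpha j}$ for all large $j$.
\end{claim}
\begin{claimproof}
Fix a walk from $s$ to $t$ in $\p G_1$, of length $n$, and let $\ell$ be at least the length of every word on it. Let $\s X$ be the clique on $[0,n]\times\{1,\dots,m\}$, and let $\lambda$ be the first projection. The map $((i,k),\eps)\mapsto(i-\eps,k)$ takes $nm$ values on $\s X^\lambda$. Two distinct elements with the same value have the form $((i,k),0)$ and $((i+1,k),1)$, so they are not adjacent. Hence $\s X^\lambda\to\s K_{nm}$.

If $\s K_{nm}\to\s H_{\le\ell}$, then \cref{lem:J}(2) gives $\s X\to J(\p G_1,\p H)_{\le\ell}\to\s H_{\le\ell+c}$. So the clique number $\omega(\ell)$ of $\s H_{\le\ell}$ satisfies $\omega(\ell+c)\ge(n+1)\lfloor\omega(\ell)/n\rfloor$. As $\omega(\ell)$ tends to infinity, we get $\omega(\ell+c)\ge(1+\frac1{2n})\,\omega(\ell)$ for all large $\ell$. Thus $\omega$ grows exponentially.
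\end{claimproof}

\begin{claim}\label{cl:swap}
If $\s Z\vee\s K_2\to\s H_{\le\ell}$ and $\s W\to L(\p G_2,\s K_2)_{\le\ell}$, then $\s Z\vee\s W\to\s H_{\le\ell+c}$.
\end{claim}
\begin{claimproof}
Call these homomorphisms $h$ and $g$. The map $(z,w)\mapsto(g(w),h(z,0),h(z,1))$ is a homomorphism to $Q(\p G_2)_{\le\ell}$. Indeed, the first case of adjacency applies when $w\sim w'$, and the second when $z\sim z'$. Compose it with the homomorphism to $\s H$.
\end{claimproof}

Let $\Sigma$ be the alphabet of $\p H$, and fix $k>(|\Sigma|+1)^{\alpha+c}$. By \cref{prop:known}(\ref{k:erdos}) and \cref{lem:L}(2), some finite graph $\s W$ with no independent set of more than $|W|/k$ vertices maps to $L(\p G_2,\s K_2)$. Choose $j$ so large that \cref{cl:exp} applies and that $\s W\to L(\p G_2,\s K_2)_{\le\alpha j}$. Start from $\s K_2^{\vee j}\to\s H_{\le\alpha j}$, and replace the factors one at a time using \cref{cl:swap}. We obtain
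\[
\s W^{\vee j}\to\s H_{\le(\alpha+c)j}.
\]
An independent set of $\s W^{\vee j}$ projects to an independent set in every coordinate, so it has at most $(|W|/k)^j$ vertices. Hence $\s W^{\vee j}$ has chromatic number at least $k^j$. But $\s H_{\le(\alpha+c)j}$ is loopless and has at most $(|\Sigma|+1)^{(\alpha+c)j}<k^j$ vertices, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reg}
If \dt{finite} fails, then $\HomReg{\p B}$ is \textup{RE}-complete.
\end{proposition}
\begin{proof}
If $\s B$ does not have finite duality, this follows from \cref{prop:upper,lem:hard,lem:J}. Otherwise, take a finite dual $\p F$ consisting of cores, with no homomorphism between distinct members. Each $\s F\in\p F$ is connected. Indeed, one of its components is an obstruction, and so receives a homomorphism from a member of $\p F$. This member must be the core $\s F$ itself.

Suppose that all members of $\p F$ are $\sigma$-trees. By \cref{prop:known}(\ref{k:nt}), $\p F$ is a dual of a finite structure $\s D$. The same finite structures map to $\s B$ and to $\s D$. So $\s D\to\s B$, and $\s B\to\s D$ by compactness. This contradicts the assumption.

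So the incidence multigraph of some $\s F\in\p F$ has a cycle $v,\tau_1,u_1,\tau_2,\dots,u_{m-1},\tau_m,v$, where the $\tau_j$ are hyperedges. When $m=1$, this means that $v$ occurs twice in $\tau_1$. Let $\s F'$ be obtained by replacing the occurrence of $v$ used by the first edge of the cycle with a new element $v'$. Define a graph $\p H$ on the domain of $\p B$: let $a\sim b$ if there are homomorphisms $\s F'\to\s B$ sending $(v,v')$ to $(a,b)$ and to $(b,a)$. This graph is automatic, and it is loopless since $\s F\not\to\s B$.

Given a graph $\s Y$, let $\Lambda(\s Y)$ consist of the set $Y$ and, for each ordered pair $(y,y')$ of adjacent vertices, a copy of $\s F'$ in which $v$ and $v'$ are identified with $y$ and $y'$. We encode the other elements of this copy as triples $(y,y',u)$, so $\Lambda$ is effective on presentations. Moreover,
\[
\p Y\regto\p H\quad\text{iff}\quad\Lambda(\p Y)\regto\p B .
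\]
From right to left, restrict to $Y$. From left to right, extend the map to each copy of $\s F'$ by the least suitable tuple of words in the length-lexicographic order; this choice is first-order definable.

By \cref{lem:cliques}, it remains to show that $\s H$ has arbitrarily large cliques, that is, that $\Lambda(\s K_N)\to\s B$ for all $N$. Let $\varphi\colon\Lambda(\s K_N)\to\s F$ be the natural homomorphism, which sends all vertices of $\s K_N$ to $v$. Suppose that a member of $\p F$ maps to $\Lambda(\s K_N)$. It then maps to $\s F$, so it is $\s F$. As $\s F$ is a core, after composing with an automorphism we get a homomorphism $\iota\colon\s F\to\Lambda(\s K_N)$ with $\varphi\circ\iota=\mathrm{id}$.

Each $\iota(\tau_j)$ is thus the hyperedge corresponding to $\tau_j$ in some copy of $\s F'$. The hyperedges $\iota(\tau_j)$ and $\iota(\tau_{j+1})$ share the element $\iota(u_j)$, which belongs to a single copy. So they all lie in the same copy, attached to some $(y,y')$. The first edge of the cycle gives $\iota(v)=y'$, and the last one gives $\iota(v)=y$. This is impossible, as $y\ne y'$.
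\end{proof}

\section{Invariance under Isomorphisms}\label{sec:invariance}

\begin{lemma}\label{lem:compress}
If \dt{invariant} holds, there is a computable homomorphism from $\s B$ to one of its finite substructures.
\end{lemma}
\begin{proof}
Grouping letters in pairs gives another automatic presentation of $\s B$, in which a word $u$ has length $\lceil|u|/2\rceil$. Since $\p B\regto\p B$, this presentation also has a regular homomorphism to $\p B$. So $\s B$ has a computable endomorphism $f$ with $|f(u)|\le\lceil|u|/2\rceil+c$ for some $c$. It maps $\s D=\s B_{\le2c+1}$ into itself, and shortens all other words. Let $g$ be a positive power of $f$ whose restriction to $D$ is idempotent. Every sequence $u,g(u),g^2(u),\dots$ reaches a fixed point of $g$ in $D$, which we can compute from $u$. The resulting map agrees with a power of $g$ on each finite set, so it is a homomorphism.
\end{proof}

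\begin{proposition}\label{prop:invariant}
\dt{invariant} implies \dt{finite}.
\end{proposition}
\begin{proof}
Let $\s D$ be the finite substructure given by \cref{lem:compress}. It is homomorphically equivalent to $\s B$, so we must show that it has finite duality.

\subparagraph*{A symmetric forest.}
Take a deterministic Turing machine whose accepted and rejected inputs are recursively inseparable, and which runs for at least $\rho$ steps on every input. Consider four vertices $s,t,s',t'$ and all pairs $(c,k)$ of a configuration and an integer in unary. Draw an arc from $(c,k)$ to $(c',k+1)$ if $c'$ is the successor of $c$, to $s$ if $c$ is rejecting, and to $t$ if $c$ is accepting. Out-degrees are at most one and there is no directed cycle. So the underlying graph is a forest, in which the sinks $s,t,s',t'$ lie in distinct components.

At each vertex, graft by its root a copy of the tree on $(0^*1)^*$ that joins every $w$ to all words $w0^k1$. We obtain an automatic graph $\p G$. Each of its components is a countable tree with all degrees infinite, and there is only one such rooted tree up to isomorphism. Hence an automorphism of $\s G$ sends $(s,t)$ to $(s',t')$.

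The component of $s'$ is regular, so $J((\p G,s',t'),\s D)\regto\p B$ by \cref{lem:J}(1). By \dt{invariant}, the same holds for the isomorphic structure $J((\p G,s,t),\s D)$. By \cref{lem:compress}, there is thus a computable homomorphism $h\colon J((\p G,s,t),\s D)\to\s D$. For a vertex $c$ of $\p G$, let $F_c\colon D^2\to D$ be the map $h(c,-,-)$.

\subparagraph*{Splicing two runs.}
For an input $e$, let $v_0^e,v_1^e,\dots$ be the directed path that starts at its initial configuration paired with $0$. The tuple $(F_{v_k^e})_{k\le\rho}$ is computable from $e$ and takes finitely many values. By inseparability, it takes the same value on some rejected input $e$ and some accepted input $e'$. Consider the sequence
\[
p_0,\dots,p_n\quad=\quad s,\ \dots,\ v_1^e,\ v_0^e,\ v_1^{e'},\ v_2^{e'},\ \dots,\ t,
\]
which follows the first run backwards and then the second one forwards. Let $m$ be the index of $v_0^e$. We have $n>m+\rho$, and $p_i\sim p_{i+1}$ for all $i\neq m$.

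We claim that $(i,b^0,b^1)\mapsto F_{p_i}(b^0,b^1)$ is a homomorphism from $J(\p P_n,\s D)$ to $\s D$. Take a hyperedge $((i_j,b_j^0,b_j^1))_{j\le r}$, and let $I=\{i_1,\dots,i_r\}$. We define vertices $q_i$ for $i\in I$. If $m\notin I$, put $q_i=p_i$. Otherwise, let $k\geq1$ be least such that $m+k\notin I$, and note that $k\le\rho$. Put $q_{m+l}=v_l^e$ for $0\le l<k$, and $q_i=p_i$ for all other $i\in I$.

In both cases $F_{q_i}=F_{p_i}$ for all $i\in I$. Moreover $q_0=s$, $q_n=t$ and $q_i\sim q_{i+1}$, whenever these indices are in $I$. So every vector admissible for $(q_{i_j})_j$ is admissible for $(i_j)_j$, and $((q_{i_j},b_j^0,b_j^1))_j$ is a hyperedge of $J((\p G,s,t),\s D)$. Applying $h$ to it proves the claim.

Since $\p P_n$ is joined, $\s D$ has finite duality by \cref{lem:J}(3).
\end{proof}

\Cref{prop:easy,prop:reg,prop:invariant} prove Part~II of \cref{thm:main}.

\section{Discussion}\label{sec:discussion}

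\subparagraph*{Beyond Automatic Targets.}
\Cref{thm:split} holds for every target, but the reduction needs a presentation of it. This hypothesis cannot be removed, as a diagonal variant of Henson's construction \cite{Henson} shows.

\begin{proposition}
There is an $\omega$-categorical structure $\s B$, over a finite signature, that does not have finite duality and for which $\Hom{\s B}=\HomLoc{\s B}$ is decidable.
\end{proposition}
\begin{proof}
For $u\in\{0,1\}^*$, let $\s W_u$ have domain $[0,|u|]$, a unary predicate holding at $0$, binary relations $S_a=\{(i-1,i)\mid u_i=a\}$ for $a\in\{0,1\}$, and a binary relation containing all pairs of distinct elements. Then $\s W_u\to\s W_v$ iff $u$ is a prefix of $v$.

Effectively enumerate all presentations $\p X_0,\p X_1,\dots$, and let $w_0$ be the empty word. At stage $i$, if $\s W_{w_i1}\to\s X_i$, put $\s W_{w_i1}$ in a set $\p F$ and let $w_{i+1}=w_i0$. Otherwise, let $w_{i+1}=w_i1$. There is no homomorphism between distinct members of $\p F$. The set $\p F$ is infinite, because the one-element structure with full relations has infinitely many presentations.

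Call a structure $\p F$-free if no member of $\p F$ maps to it. In the first case of stage $i$, $\s X_i$ is not $\p F$-free. In the second case, no member added later maps to $\s X_i$, since its word extends $w_i1$. So $\p F$-freeness of $\s X_i$ is determined by the stages up to $i$, and is decidable.

Any two distinct elements of $\s W_u$ share a hyperedge, so the finite $\p F$-free structures are closed under free amalgamation. Their Fraïssé limit $\s B$ is $\omega$-categorical, and a countable structure maps to $\s B$ iff it is $\p F$-free. If $\s B$ had a finite dual, then a finite subset of $\p F$ would be a dual too. This is impossible, as $\p F$ is an infinite antichain.
\end{proof}

\subparagraph*{Beyond Compactness.}
For automatic targets that are finite or $\omega$-categorical, \cref{thm:main} shows that $\Hom{\s B}$ is decidable iff $\s B$ has finite duality. For other automatic targets, finite duality is necessary but not sufficient. The disjoint union $\s K_{<\omega}$ of all finite cliques is automatic, and the loop is a dual of it. A graph has finite chromatic number iff it maps to $\s K_{<\omega}$ after adding a vertex adjacent to all others. So $\Hom{\s K_{<\omega}}$ is undecidable, by \cref{cor:colour}. We have not been able to prove that every failure of compactness has this effect.

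\begin{conjecture}
Let $\s B$ be automatic. If $\Hom{\s B}$ is decidable, then it equals $\HomLoc{\s B}$.
\end{conjecture}

\end{document}
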